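\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\subsect}[1]{\medskip\noindent{\it #1}\par\smallskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf THE COMPLETE ONE-LOOP THRESHOLD CORRECTION TO\\
UNTWISTED YUKAWA COUPLINGS IN HETEROTIC ORBIFOLDS}

\bigskip
ABSTRACT
\end{center}
\begin{quote}
In heterotic orbifolds, the Yukawa couplings of untwisted fields are tied to the gauge coupling at the unification scale. At one loop this relation has been known only up to a moduli-independent constant. In this paper, I compute the constant in closed form for symmetric orbifolds with any abelian point group, gauge shifts and discrete Wilson lines. The wave function threshold of an untwisted field is the sum of an $N=2$ gauge threshold, the Green-Schwarz coefficient, and a term linear in the $U(1)$ charges. The last term is a finite sum over the lowest levels of the string. In five models with the standard embedding, the correction to the ratio of Yukawa and gauge couplings ranges from $-16\%$ to $+11\%$ for $g^2=1/2$.
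\end{quote}

\sect{1. Introduction}

One attraction of heterotic string theory is that it unifies Yukawa couplings with gauge couplings. The simplest case is that of three untwisted fields in an orbifold, whose coupling descends from the ten-dimensional gauge interaction. Taylor$^{1}$ and Antoniadis, Gava, Narain and Taylor$^{2}$ showed that for three untwisted 27's of $G_a=E_6$, the one-loop relation at the unification scale $M$ is
\begin{equation}
\lambda(M)=\frac{g_a(M)}{\sqrt2}\,W_{123}
\Big[1+\frac{g_a^2(M)}{16\pi^2}\,y\Big]^{-1/2},
\label{rel}
\end{equation}
where $W_{123}$ is a group-theoretical factor and $y$ does not depend on the moduli. (Their $y_{ijk}$ is $y/16\pi^2$.) Two questions must be answered before this becomes a prediction: 1) What is the value of $y$? and 2) How does it change in models with other gauge embeddings and Wilson lines?

Most work on heterotic thresholds concerns the sectors with $N=2$ supersymmetry. Their contribution to gauge couplings$^{3,4}$ has been extended to non-factorizable lattices and Wilson lines,$^{5}$ and completed by the group-independent terms.$^{6}$ These sectors cancel in Eq.(\ref{rel}). The constant $y$ comes from the $N=1$ sectors, whose contribution to gauge couplings has been integrated numerically.$^{3,7}$ For charged matter, Ref.~2 observes only that these sectors give a constant. There are related computations for open strings,$^{8}$ and a recent perturbative approach to the moduli metric at a Gepner point.$^{9}$ I know of no computation of $y$, analytic or numerical, in any model.

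Here I answer both questions for symmetric toroidal orbifolds with abelian point group. I first integrate over the positions of the vertex operators, and then reduce the modular integrals to boundary terms. The second step goes back to Lerche, Nilsson, Schellekens and Warner.$^{10}$ The use of derivatives of Eisenstein series for this purpose is borrowed from number theory.$^{11,12}$ The main results are Eq.(\ref{Y}) for the wave function threshold and Eq.(\ref{y}) for $y$.

\sect{2. One-Loop Couplings in Orbifold Models}

\subsect{2.1. Threshold Integrals}

I take the bosonic side of the string to be holomorphic, which is the opposite of the choice in Refs.~1 and 2. With $g$ the tree-level coupling, the thresholds $\Delta_a$ and $Y_j$ are defined by
\begin{equation}
\frac{16\pi^2}{g_a^2(M)}=\frac{16\pi^2}{g^2}+\Delta_a,\qquad
\lambda(M)=\frac{g}{\sqrt2}W_{123}
\Big[1+\frac{g^2}{16\pi^2}\sum_{j=1}^3Y_j\Big]^{-1/2},
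\end{equation}
so that $y=Y_1+Y_2+Y_3-\Delta_a$. Here $G_a$ is a non-abelian gauge group factor at level one. The $\overline{DR}$ unification scale is given by$^{3}$
\[
\ell\equiv\ln(\alpha'M^2/4)=1-\gamma-\ln(6\sqrt3\,\pi)=-3.063011\ldots,
\]
where $\gamma$ is Euler's constant.

Let $F$ be the $U(1)$ charge of the internal $N=2$ superconformal algebra. Left-handed matter fermions have $F=-1/2$ and left-handed gauginos have $F=3/2$. For $q=e^{2\pi i\tau}$, define the unnormalized average in the internal Ramond sector,
\[
\langle\mathcal O\rangle=\eta^{-2}\,{\rm Tr}_R\,(-1)^{F+1/2}\,
\mathcal O\,q^{L_0-11/12}\,\bar q^{\bar L_0-3/8}.
\]
The starting point is the pair of formulas$^{2,13}$
\begin{align}
\Delta_a&=\int_\Gamma\frac{d^2\tau}{\tau_2}\,(\mathcal B_a-b_a),&
\mathcal B_a&=-\Big\langle F\Big[\frac{(\beta\cdot P)^2}{4}
-\frac1{8\pi\tau_2}\Big]\Big\rangle,\label{B}\\
Y&=\int_\Gamma\frac{d^2\tau}{\tau_2}\,(\mathcal C-c),&
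\mathcal C&=\frac{i}{16\pi^3\tau_2}\lim_{\epsilon\to0}\int_{|z|>\epsilon}
d^2z\,\langle\Psi(z)\overline\Psi(0)\rangle .\label{C}
\end{align}
Here $P$ is the gauge lattice momentum, $\beta$ is a root of $G_a$ with $\beta^2=2$, and $\Psi$ is the primary field of the matter multiplet, with $\Psi\overline\Psi\sim1/\bar zz^2$. The coordinate $z$ runs over the torus $\mathbb C/(\Z+\tau\Z)$, and both measures are Euclidean areas. The fundamental domain $\Gamma$ is truncated at $\tau_2=L$, and then $L\to\infty$. The constants $b_a$ and $c$, which remove the logarithmic divergences, are the beta function coefficient and the anomalous dimension.

These are Eqs.(3.8) and (4.6) of Ref.~2, multiplied by $16\pi^2$, with the disc regulator used there. I take them as given. The phase of $\mathcal C$ depends on the convention for $(-1)^F$. It is fixed here by $N=2$ supersymmetry (Sec.{\it 3.1}) and checked against field theory in Sec.~5.

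\subsect{2.2. Orbifold Sectors}

Let the point group $G\subset SU(3)$ be diagonal, with each of the three complex planes rotated by some element. Each element $h$ of the space group acts on the gauge lattice $\Lambda$ by a shift $V_h$ of finite order. This allows arbitrary discrete Wilson lines. The untwisted matter fields are
\[
\Psi=\tilde\psi^j(\bar z)\,J^\alpha(z),
\]
where $\tilde\psi^j$ is the world-sheet fermion of the $j$-th plane and $J^\alpha$ is the current of a root $\alpha$. Invariance of $\Psi$ requires every $h$ to rotate this plane by $e^{2\pi i\alpha\cdot V_h}$. Conservation of $P$ and of the three fermion numbers makes the one-loop metric diagonal in $(j,\alpha)$.

Each average is a sum of terms $\langle\cdots\rangle_\sigma$ over conjugacy classes $\sigma=(h,h')$ of commuting pairs. Let $h$ and $h'$ rotate the $j$-th plane by $e^{2\pi iv_j}$ and $e^{2\pi iw_j}$, with $0\le v_j,w_j<1$, and put
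\[
u_j=v_j\tau+w_j,\qquad x_j=e^{2\pi iu_j}.
\]
If all $u_j$ vanish, fermion zero modes make the sector drop out of Eqs.(\ref{B}) and (\ref{C}). If exactly one vanishes, it is an $N=2$ sector. If none vanishes, it is an $N=1$ sector. From now on, $\sum_\sigma$ runs over the $N=1$ sectors only.

An $N=1$ sector has no momenta or windings. For $\xi\in\mathbb C^{16}$,
\begin{equation}
\langle e^{2\pi i\xi\cdot P}\rangle_\sigma=
\frac{N_\sigma}{\eta^{15}\prod_j\vartheta_{u_j}(0)}
\sum_{P\in\Lambda+V_h}q^{P^2/2}e^{2\pi iP\cdot(V_{h'}+\xi)},
\label{Z}
\end{equation}
where $\vartheta_u(z)=e^{i\pi v(u+2z)}\theta_1(z+u)$. The constant $N_\sigma$ contains the multiplicity and the phase, including any discrete torsion. Write $Z_\sigma=\langle1\rangle_\sigma$. All exponents of $q$ in Eq.(\ref{Z}) are at least $-1$, and $q^{-1}$ occurs only for $h=1$, $P=0$.

In a consistent model, modular transformations permute these sectors, with $u_j\to u_j/(c\tau+d)$ modulo the period lattice. The quantities $Z_\sigma$, $\langle\alpha\cdot P\rangle_\sigma$ and $\langle(\beta\cdot P)^2/4-1/8\pi\tau_2\rangle_\sigma$ then have weights $-1$, $0$ and $1$.

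In particular, $\sum_\sigma\langle\alpha\cdot P\rangle_\sigma$ is a holomorphic modular function without a $q^{-1}$ term, hence a constant. It equals twice the trace of $\alpha\cdot P$ over the massless chiral multiplets. I assume that $\Psi$ is not charged under an anomalous $U(1)$, since otherwise it acquires a one-loop mass.$^{14}$ Then
\begin{equation}
\sum_\sigma\langle\alpha\cdot P\rangle_\sigma=0\qquad\text{for all }\tau.
\label{anom}
\end{equation}

\sect{3. K\"ahler Metric of Untwisted Matter}

In every sector, the gauge currents are vertex operators of free bosons. Their correlator is
\begin{equation}
K(z)=\langle J^\alpha(z)J^{-\alpha}(0)\rangle_\sigma=
\frac{\theta_1'(0)^2}{\theta_1(z)^2}\,
\langle e^{2\pi iz\,\alpha\cdot P}\rangle_\sigma .
\label{K}
\end{equation}
By the invariance condition on $\alpha$, it is multiplied by $e^{2\pi iv_j}$ under $z\to z+1$ and by $e^{-2\pi iw_j}$ under $z\to z+\tau$.

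\subsect{3.1. $N=2$ Sectors}

If $u_i=0$ for some $i\ne j$, the zero modes of $\tilde\psi^i$ are not saturated and the sector does not contribute to $\mathcal C$. If $u_j=0$, the fermion correlator is saturated by zero modes and equals an insertion of $-2\pi iF$. The function $K$ is then elliptic with a single double pole, so it is fixed by its expansion at $z=0$. With $F$ inserted,
\[
K=\Big[\wp(z)+\frac{\pi^2}{3}E_2\Big]\langle F\rangle_\sigma
-2\pi^2\langle F(\alpha\cdot P)^2\rangle_\sigma .
\]
The bracket equals $-\partial_z^2\ln\theta_1$, and its principal value average over the torus is $\pi/\tau_2$. The contribution to $\mathcal C$ is therefore exactly the contribution to $\mathcal B_a$ with $\beta$ replaced by $\alpha$, as $N=2$ supersymmetry requires. Let $\Delta^{(j)}(\alpha)$ be the part of Eq.(\ref{B}) that comes from the sectors with $u_j=0$, after this replacement.

Suppose that $\Psi$ is charged under $G_a$, and choose a root $\beta$ of $G_a$ with $\alpha\cdot\beta=\pm1$. When $u_j=0$, both roots have integer products with $V_h$ and $V_{h'}$. The Weyl reflections $r_\alpha$ and $r_\beta$ thus preserve the gauge lattice sum. Since $r_\alpha r_\beta\,\alpha=\mp\beta$,
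\begin{equation}
\Delta^{(j)}(\alpha)=\Delta^{(j)}(\beta).
\label{weyl}
\end{equation}
This is the cancellation found in Refs.~1 and 2. It holds before integration, so it includes the Wilson lines and the group-independent terms.

\subsect{3.2. $N=1$ Sectors}

Put $u=u_j\neq0$. The normalized fermion correlator is $\overline{S_u(z)}$, where
\[
S_u(z)=\frac{\theta_1'(0)\,\vartheta_u(z)}{\theta_1(z)\,\vartheta_u(0)}
=\frac1z+2\pi i\,e(u)+O(z).
\]
The product formula for $\theta_1$ gives
\begin{equation}
e(u)=e_0-\sum_{0<m\in v+\Z}\ \sum_{r\ge1}e^{2\pi irw}q^{mr}
+\sum_{0<m\in-v+\Z}\ \sum_{r\ge1}e^{-2\pi irw}q^{mr},
\label{e}
\end{equation}
with $e_0=v-\frac12$ for $v\neq0$ and $e_0=(\cot\pi w)/2i$ for $v=0$. An insertion of $F$ multiplies the sector by $\sum_i\overline{e(u_i)}$.

The functions $S_u$ and $K$ have the same monodromy. A holomorphic function with non-trivial unitary monodromy on a torus vanishes, so $K$ is determined by its poles:
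\begin{equation}
K=-Z_\sigma S_u'+2\pi i\,\langle\alpha\cdot P\rangle_\sigma\,S_u .
\label{split}
\end{equation}
The first term gives the total derivative $\overline{S_u}S_u'=\partial_z|S_u|^2$. The boundary circle selects the coefficient of $1/\bar z$ in $|S_u|^2$, and
\begin{equation}
-\lim_{\epsilon\to0}\int_{|z|>\epsilon}d^2z\,\overline{S_u}S_u'=2\pi^2i\,e(u).
\end{equation}
This term is also present for the moduli, and was treated in Ref.~2. The second term in Eq.(\ref{split}) is specific to charged fields.

To integrate it, write $z=z_1+z_2\tau$ with real $z_1,z_2$. The equation $\partial_{\bar z}S_u=\pi\delta^2(z)$ gives the Fourier series
\[
S_u=\sum_{m\in v+\Z,\ n\in w+\Z}\frac{e^{2\pi i(mz_1-nz_2)}}{\Omega},
\qquad\Omega=m\tau+n .
\]
Define $R(u)$ by analytic continuation from ${\rm Re}\,s>0$:
\begin{equation}
\sum_\Omega\Big(\frac{\tau_2}{|\Omega|^2}\Big)^{1+s}=\frac\pi s+R(u)+O(s).
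\label{R}
\end{equation}
Now compare two twists $u$ and $u'$. The function $\tilde S_u=e^{-2\pi i(vz_1-wz_2)}S_u$ is periodic. The difference $\tilde S_u-\tilde S_{u'}$ is bounded and the sum $\tilde S_u+\tilde S_{u'}$ is integrable. Parseval's formula with a Gaussian convergence factor therefore applies to their inner product. Its real part is
\[
\int d^2z\,\big(|S_u|^2-|S_{u'}|^2\big)=\tau_2\sum_{\omega\in\Z\tau+\Z}
\Big(\frac1{|\omega+u|^2}-\frac1{|\omega+u'|^2}\Big)=R(u)-R(u').
\]
The sum converges absolutely once $\omega$ is paired with $-\omega$. This justifies both the removal of the Gaussian and the limit $s\to0$ in the last step.

Thus $\int_{|z|>\epsilon}d^2z\,|S_u|^2$ equals $R(u)$ up to a term which is the same in all sectors and a term which vanishes with $\epsilon$. The common term contains the divergence $\ln\epsilon$, and it drops out by Eq.(\ref{anom}). The $N=1$ part of the integrand is
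\begin{equation}
\hat{\mathcal C}=-\frac1{8\pi\tau_2}\sum_\sigma e(u_j)Z_\sigma
-\frac1{8\pi^2\tau_2}\sum_\sigma R(u_j)\langle\alpha\cdot P\rangle_\sigma .
\label{Chat}
\end{equation}

\sect{4. Modular Integrals}

If $\Phi$ is smooth and has modular weight $(2,0)$, Stokes' theorem gives
\begin{equation}
\int_{\Gamma,\ \tau_2<L}d^2\tau\,\partial_{\bar\tau}\Phi
=\frac i2\int_0^1d\tau_1\,\Phi(\tau_1+iL).
\label{stokes}
\end{equation}
What is needed are modular primitives of $\overline{e(u)}/\tau_2$ and $R(u)/\tau_2^2$.

\subsect{4.1. Eisenstein Series}

For $k=1,2$, consider the series of weight $k$,
\[
\E_k(u,s)=\frac{\Gamma(k+s)}{(-2\pi i)^k\pi^s}\sum_\Omega
\frac{\tau_2^s}{\Omega^k|\Omega|^{2s}} .
\]
By Poisson summation in $n$, the terms with a given $m>0$ add up to
\begin{equation}
\sum_{r\in\Z}e^{2\pi irw}q^{mr}\,\frac{(4\pi\tau_2)^s}{\Gamma(s)}
\int_{\max(0,-r)}^\infty dp\;p^{s-1}(p+r)^{k+s-1}e^{-4\pi m\tau_2p}.
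\label{row}
\end{equation}
The terms with $m<0$ follow from $(v,w)\to(-v,-w)$, with a factor $(-1)^k$. This expansion continues $\E_k$ to $s=0$. There are four kinds of terms.

\begin{enumerate}
\item For $r>0$, the coefficient of $e^{2\pi irw}q^{mr}$ is $r^{k-1}(r/m)^s[1+O(s/\tau_2)]$.
\item For $r<0$, the term vanishes at $s=0$ and decays exponentially with $\tau_2$.
\item For $r=0$, the terms of both signs of $m$ sum to
\[
\frac{\Gamma(k+2s-1)}{\Gamma(s)}(4\pi\tau_2)^{1-k-s}
\sum_{m\ne0}\frac{({\rm sgn}\,m)^k}{|m|^{k+2s-1}} .
\]
For $k=2$, its $s$-derivative at $s=0$ is $O(\tau_2^{-1}\ln\tau_2)$. For $k=1$ it vanishes if $v=0$, and otherwise it follows from $\zeta(0,v)=\frac12-v$ and $\zeta'(0,v)=\ln[\Gamma(v)/\sqrt{2\pi}]$.
\item If $v=0$, there is also the row $m=0$, which is left as a sum over $n$.
\end{enumerate}

Comparison with Eq.(\ref{e}) shows that $\E_1(u,0)=-e(u)$. Let $\dot\E_k$ denote $\partial_s\E_k$ at $s=0$. Differentiate the series term by term at large ${\rm Re}\,s$, using $\partial_{\bar\tau}(\tau_2/|\Omega|^2)=i/2\bar\Omega^2$, and continue to $s=0$. With Eq.(\ref{R}), this gives
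\begin{equation}
\partial_{\bar\tau}\dot\E_1=\frac{i}{2\tau_2}\,\overline{e(u)},\qquad
\partial_{\bar\tau}\dot\E_2=-\frac{i}{8\pi^2\tau_2^2}\,[R(u)+{\rm const}].
\label{prim}
\end{equation}
The constant is independent of $u$. The function $\dot\E_1$ is a harmonic Eisenstein series of weight one, of the kind studied in Ref.~11.

In Eq.(\ref{stokes}), $\dot\E_k$ will multiply a $q$-series with finitely many non-positive exponents. As $L\to\infty$, only these exponents survive. They select finitely many Fourier modes of $\dot\E_k$, all of kinds 1, 3 and 4. The boundary term is then linear in $\ln L$, up to terms which vanish in the limit. Since
\[
\int_{\Gamma,\ \tau_2<L}\frac{d^2\tau}{\tau_2}=\ln L+\ell+\gamma+\ln4\pi ,
\]
the subtractions in Eqs.(\ref{B}) and (\ref{C}) replace $\ln L$ by $-\ell-\gamma-\ln4\pi$. In effect, $\dot\E_k$ is replaced by the formal series
\begin{equation}
\phi_k(u)=\phi_k^0+\Big\{\sum_{0<m\in v+\Z}\ \sum_{r\ge1}
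r^{k-1}\ln\frac rm\;e^{2\pi irw}q^{mr}+(-1)^k(v,w\to-v,-w)\Big\}.
\label{phi}
\end{equation}
For $v\ne0$, the constant terms are
\begin{equation}
\phi_1^0=\varphi(v)\equiv\Big(\frac12-v\Big)\ell+\ln\frac{\Gamma(v)}{\Gamma(1-v)},
\qquad\phi_2^0=0 .
\end{equation}
For $v=0$, they are
\begin{equation}
\phi_k^0(w)=-\sum_{n\in w+\Z}\frac{\ell+2\gamma+1-k+2\ln|2\pi n|}{(-2\pi in)^k},
\label{phi0}
\end{equation}
summed symmetrically if $k=1$.

These sums are classical constants. Let $w$ have order $N$ modulo integers. Kummer's series for $\ln\Gamma$ reads $\varphi(v)=\sum_{r\ge1}(\ell+2\gamma+2\ln2\pi r)\sin(2\pi rv)/\pi r$, and its finite Fourier transform gives
\begin{equation}
\phi_1^0(w)=\sum_{p=1}^{N-1}e^{-2\pi ipw}
\Big[\varphi\Big(\frac pN\Big)-\Big(1-\frac{2p}N\Big)\ln N\Big].
\end{equation}
In terms of the Hurwitz zeta function,
\begin{equation}
\phi_2^0(w)=\frac{\ell-1+2\gamma+2\ln2\pi}{4\sin^2\pi w}
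-\frac{\zeta'(2,w)+\zeta'(2,1-w)}{2\pi^2}.
\end{equation}
Put $\ell_*=\ell+1-24\zeta'(-1)=1.907096\ldots$. For $w=\frac12,\frac13,\frac14$ the Hurwitz functions reduce to Riemann's, and its functional equation gives, respectively,
\[
\phi_2^0=\tfrac14\big(\ell_*-\tfrac83\ln2\big),\qquad
\tfrac13\big(\ell_*-\tfrac94\ln3\big),\qquad
\tfrac12\big(\ell_*-\tfrac{14}3\ln2\big).
\]

\subsect{4.2. Wave Function and Gauge Thresholds}

Let $[\cdots]_0$ denote the coefficient of $q^0$. The first sum in Eq.(\ref{Chat}) is a holomorphic modular function. It is integrated by Eq.(\ref{stokes}) with $\partial_{\bar\tau}(E_2-3/\pi\tau_2)=3i/2\pi\tau_2^2$. For the second sum, take $\Phi=\sum_\sigma\dot\E_2(u_j)\langle\alpha\cdot P\rangle_\sigma$. The constant in Eq.(\ref{prim}) drops out by Eq.(\ref{anom}). Adding the $N=2$ sectors, one obtains the full threshold of the field $\tilde\psi^jJ^\alpha$:
\begin{equation}
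\boxed{\;Y=\Delta^{(j)}(\alpha)+\delta_j+X_j(\alpha)\;}
\label{Y}
\end{equation}
where
\begin{equation}
\delta_j=-\frac1{24}\sum_\sigma\big[E_2\,e(u_j)Z_\sigma\big]_0,\qquad
X_j(\alpha)=\frac12\sum_\sigma\big[\phi_2(u_j)\langle\alpha\cdot P\rangle_\sigma\big]_0 .
\label{dX}
\end{equation}
Both are finite sums. They involve only the massless level and the levels below it, which are removed from the physical spectrum by level matching.

The constant $\delta_j$ is the integral that renormalizes the metric of the modulus $T_j$ in Ref.~2, that is, the Green-Schwarz coefficient. The term $X_j$ is linear in $\alpha$. It depends only on the $U(1)$ charges of the field, because $\langle P\rangle_\sigma$ is invariant under the Weyl group of the unbroken gauge group. The coefficient of $\ln L$ gives the $N=1$ part of the anomalous dimension:
\begin{equation}
\hat c=-\frac18\sum_{\sigma:\ v_j=0}
\frac{[\langle\alpha\cdot P\rangle_\sigma]_0}{\sin^2\pi w_j}.
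\label{c}
\end{equation}

To obtain $y$, one also needs the $N=1$ part $\hat\Delta_a$ of the gauge threshold, with its group-independent term. Define
\[
f_\sigma=\tfrac14\langle(\beta\cdot P)^2\rangle_\sigma+\tfrac12\,q\partial_qZ_\sigma .
\]
Then the $N=1$ part of $\mathcal B_a$ is
\[
\hat{\mathcal B}_a=-\sum_{\sigma,j}\overline{e(u_j)}
\Big[f_\sigma-\frac12\Big(q\partial_q+\frac1{4\pi\tau_2}\Big)Z_\sigma\Big].
\]
The operator in parentheses is the covariant derivative in weight $-1$, so $f_\sigma$ is holomorphic of weight one. After division by $\tau_2$, the second term is proportional to $\partial_\tau\sum\overline{e(u_j)}Z_\sigma/\tau_2$. By the conjugate of Eq.(\ref{stokes}) its integral is $O(1/L)$. The first term is integrated with Eq.(\ref{prim}), and
\begin{equation}
\hat\Delta_a=-\sum_{\sigma,j}\big[\phi_1(u_j)f_\sigma\big]_0 .
\label{D}
\end{equation}

\sect{5. Boundary Condition for Yukawa Couplings}

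A cubic coupling of untwisted fields involves three different planes and three roots with $\alpha_1+\alpha_2+\alpha_3=0$. If all three fields are charged under $G_a$, the $N=2$ sectors cancel by Eq.(\ref{weyl}), and the constant in Eq.(\ref{rel}) is
\begin{equation}
\boxed{\;y=\sum_{j=1}^3\sum_\sigma\Big[
\phi_1(u_j)f_\sigma+\frac12\,\phi_2(u_j)\langle\alpha_j\cdot P\rangle_\sigma
-\frac1{24}E_2\,e(u_j)Z_\sigma\Big]_0\;}
\label{y}
\end{equation}
If the $j$-th field is neutral under $G_a$, one adds $\Delta^{(j)}(\alpha_j)-\Delta^{(j)}(\beta)$, which is a difference of ordinary $N=2$ gauge thresholds.

The derivation of Eq.(\ref{y}) needs Eq.(\ref{anom}) only for the sum of the three roots, where it is trivial. The formula therefore gives the combined integral at the orbifold point even if there is an anomalous $U(1)$. It does not include the shift of the vacuum which such a $U(1)$ induces.

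In the examples, I add up the sectors with the same rotations and label them by elements of $G$. Inverse sectors contribute equally, since they are related by $-1\in SL(2,\Z)$. For $h=1$, the eight Ramond ground states give
\begin{equation}
Z=\frac{D}{|G|}\,q^{-1}+\ldots,\qquad D=\prod_j(1-x_j).
\label{ground}
\end{equation}
I use the abbreviations
\begin{gather*}
\ell_3=6\varphi(\tfrac13)=1.030611\ldots,\qquad
\ell_4=4\varphi(\tfrac14)=1.275955\ldots,\\
\ell_7=2\big[\varphi(\tfrac17)+\varphi(\tfrac27)+\varphi(\tfrac47)\big]=1.73590\ldots
\end{gather*}

\subsect{5.1. The $\Z_3$ Orbifolds}

\underline{\em Example}. Consider any $\Z_3$ orbifold with untwisted matter, with arbitrary shift and discrete Wilson lines. There are no $N=2$ sectors. The three $u_j$ are equal, so $\delta_j=\delta$ and $\sum_jX_j(\alpha_j)=0$. Let $\theta$ be the generator and $x=x_j$. In the sector $(1,\theta)$,
\begin{gather*}
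f=-i\sqrt3\,\big(-\tfrac12q^{-1}+n_1+\ldots\big),\qquad
e=\frac{1+6q+\ldots}{2i\sqrt3},\\
\phi_1=-\frac{i\sqrt3}{6}\,(\ell_3-2\ln3)+O(q^2).
\end{gather*}
In each of the three sectors $(\theta,\theta^n)$,
\[
f=-\tfrac16n_2x^{-1}+n_3+\ldots,\qquad e=-\tfrac16-x+\ldots,\qquad
\phi_1=\tfrac16\ell_3+x\ln3+\ldots
\]
The numbers $n_i$ depend on the model. A term $x^{-2}$ would require $P=0$, which is impossible because $\alpha\cdot P\in\frac13+\Z$.

The sum $\sum_\sigma e f_\sigma$ is a meromorphic form of weight two with its only pole at infinity, so its constant term vanishes. This gives $n_2=n_1+n_3-3$. The beta function coefficient is $b_a=3(n_3-n_1)$. Eqs.(\ref{D}) and (\ref{y}) then reduce to
\begin{equation}
\Delta_a=b_a(\ln3-\ell_3)-9\ln3,\qquad
y=3\delta+9\ln3-b_a(\ln3-\ell_3),
\label{z3}
\end{equation}
where $\ln3-\ell_3=0.068001\ldots$

This can be compared with Ref.~3. For the standard embedding, $b_{E_6}-b_{E_8}=162$, so $\Delta_{E_6}-\Delta_{E_8}=11.016$. Kaplunovsky's numerical integration gave approximately 11. Eq.(\ref{z3}) also accounts for his observation that the ratio of the differences of $\Delta_a$ and $b_a$ is the same in a second $\Z_3$ model.

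\subsect{5.2. Standard Embedding}

Now take $G_a=E_6$, three untwisted 27's, and no Wilson lines or discrete torsion. For representatives with $u_1+u_2+u_3=0$,
\[
Z_\sigma=\frac{i\chi}{|G|}\,
\frac{E_4\,\Theta_{E_8}(u_1,u_2,u_3,0^5)}{\eta^{15}\prod_j\theta_1(u_j)},
\]
where $\chi$ is the number of common fixed points.

The function $\sum_\sigma e(u_j)Z_\sigma$ is divisible by $E_4$, so it is a multiple of the modular invariant $j(\tau)$. By Eq.(\ref{ground}), the multiple is
\[
-\frac1{2|G|}\sum_{h':\ x_j\neq1}(1+x_j)\prod_{i\ne j}(1-x_i).
\]
Let $G_j$ be the subgroup which fixes the $j$-th plane. The summand adds up to $2|G|$ over the whole group, and to $4|G_j|$ over $G_j$ if $G_j\ne1$. Since $[E_2\,j(\tau)]_0=720$,
\begin{equation}
\delta_j=30\quad(G_j=1),\qquad
\delta_j=30\big(1-2|G_j|/|G|\big)\quad(G_j\neq1).
\end{equation}
Ref.~2 quotes the value 30 with the opposite sign. The sign found here is the one for which the Green-Schwarz term cancels the K\"ahler anomaly $-30\,G^{(0)}/16\pi^2$ of the $E_8$ gauginos,$^{15}$ where $G^{(0)}$ is the tree-level K\"ahler potential of the moduli.

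For the remaining terms, decompose $E_8$ under $E_6\otimes SU(3)$ and write
\[
A_j=\langle\alpha_j\cdot P\rangle_\sigma,\qquad
I=\tfrac14\langle(\beta\cdot P)^2\rangle_\sigma,\qquad
f=I+\tfrac12q\partial_qZ .
\]
Positive powers of $q$ are not needed. For $h=1$, with $t=x_1+x_2+x_3$, the adjoint representation gives
\begin{equation}
I=\frac D{|G|}\big[12+3(t+\bar t)\big],\qquad
A_j=\frac D{|G|}\big[27(x_j-\bar x_j)+9D+x_j\bar t-\bar x_jt\big].
\end{equation}
Every twisted sector, or else its inverse, has $v_1+v_2+v_3=1$. Its lowest lattice states are a 27, three $\overline{27}$'s and six singlets. The quantities $Z$, $I$ and $A_j$ equal $\chi/|G|$ times $\prod_i(1-x_i)^{-1}(1-q/x_i)^{-1}$ times, respectively,
\begin{equation}
\begin{gathered}
\mathcal N=27+\sum_i(x_i^{-1}+27x_i+x_i^2),\qquad 3+3\sum_ix_i,\\
v_j\,\mathcal N-9-x_j^{-1}+27x_j+2x_j^2-\sum_i(18x_i+x_i^2).
\end{gathered}
\end{equation}
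In all sectors $A_1+A_2+A_3=0$. These formulas supply the input to Eq.(\ref{y}) for every abelian point group.

\underline{\em Example}. For $\Z_2\times\Z_2$ on a product of three two-tori, $\chi=64$ and there are six $N=1$ sectors. All $u_j$ are half-periods, so $\phi_1=0$. One finds $A_j=-128$ in the two sectors with $v_j=0$, and $A_j=-8x_j^{-1}+64$ in the other four.

\underline{\em Example}. For $\Z_4$ with twist $(1,1,2)/4$, one has $\chi=16$ and $A_1=A_2=-A_3/2$. With $x=x_1$, the following sectors and their inverses contribute:
\[
\begin{array}{lll}
(1,\theta):&f=\frac i2q^{-1}-6i,&A_3=-32,\\[2pt]
(\theta,\theta^n):&f=-x^{-2}-2x^{-1}+12,&A_3=-2x^{-2}+16,\\[2pt]
(\theta^2,\theta):&f=-x^{-1},&A_3=-32.
\end{array}
\]

\underline{\em Example}. For $\Z_7$ with twist $(1,2,4)/7$, one has $\chi=7$. Up to inversion and cyclic permutation of the planes, each of the sectors $(1,\theta)$ and $(\theta,\theta^n)$ occurs six times. In $(1,\theta)$,
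\[
f=\frac i{\sqrt7}\Big(\frac1{2q}-9\Big),\qquad
A_j=\rho_j\equiv\frac{53}{\sqrt7}\sin2\pi w_j-\cos2\pi w_j-9 .
\]
In $(\theta,\theta^n)$, with $x=x_1$,
\begin{align*}
14f&=-4x^{-4}-3x^{-3}-6x^{-2}-5x^{-1}+42,\\
7A_1&=x^{-4}+x^{-3}+3x^{-2}-2x^{-1}-35,\\
7A_2&=2x^{-4}+2x^{-3}-x^{-2}+3x^{-1}-7 .
\end{align*}
For $w_j=\frac17,\frac27,\frac47$, one has $\phi_2^0\approx-3.7221,\ -0.3944,\ -0.0151$. The sum of the three $X_j$ is
\[
X_{(7)}=24\ln7+63\ln2+18\ln3+3\sum_j\rho_j\,\phi_2^0(w_j)\approx30.75 .
\]

\underline{\em Example}. For $\Z_3\times\Z_3$ on a product of three two-tori, $\chi=27$. Eight sectors give one third of the $\Z_3$ result. Twelve are equivalent to $v=(1,1,1)/3$ with distinct $x_j$, and have $f=9$ and $A_j=-3/x_j$. The other 36 are equivalent to $v=(1,2,0)/3$ with $x_3=e^{2\pi i/3}$. With $x=x_1/x_3$, these have
\[
f=i\sqrt3\,\big(\tfrac13x^{-2}+3\big),\qquad
A_1=-i\sqrt3\,\big(\tfrac13x^{-2}-x^{-1}\big)+O(1),\qquad A_3=-27 .
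\]

Multiplying by the series (\ref{phi}) and taking constant terms gives the following exact values. The last column is $y=\sum\delta_j+\sum X_j-\hat\Delta_{E_6}$, rounded.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|r}
$G$&$\sum\delta_j$&$\sum X_j$&$\hat\Delta_{E_6}$&$y$\\ \hline
$\Z_3$&90&0&$63\ln3-72\ell_3$&$94.99$\\
$\Z_4$&60&0&$72\ln2-36\ell_4$&$56.03$\\
$\Z_7$&90&$X_{(7)}$&$33\ln7+18\ln3-36\ell_7$&$99.26$\\
$\Z_2\times\Z_2$&0&$160\ln2-96\ell_*$&0&$-72.18$\\
$\Z_3\times\Z_3$&30&$\frac{405}2\ln3-18\ln2-162\ell_*$&
$129\ln3-72\ln2-132\ell_3$&$-24.73$
\end{tabular}
\end{center}

The charge-dependent term can be tested against field theory. In the last three models, the quadratic Casimir of an untwisted 27 under $E_6\otimes U(1)^2$ is 9. The field-theoretical anomalous dimension is therefore $c=n-18$, where $n$ counts the pairs of chiral fields to which one component of the 27 couples. Extended supersymmetry gives all these couplings the strength $g$. On the string side, $c$ is the sum of Eq.(\ref{c}) and, if $G_j\ne1$, of $84|G_j|/|G|$, where 84 is the $N=2$ beta function coefficient of $E_7$.

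For $\Z_7$, the string result is $-8$, and the $27^3$ coupling gives $n=10$. For $\Z_2\times\Z_2$, it is $32+42=74$. Here there are 12 untwisted pairs and 5 pairs on each of 16 fixed tori, so $n=92$. For $\Z_3\times\Z_3$, it is $54+28=82$. There are 10 untwisted pairs and 10 on each of 9 fixed tori, so $n=100$. The two computations agree in all three cases.

\sect{6. Conclusions}

The one-loop relation between untwisted Yukawa couplings and gauge couplings now contains no undetermined constant. For any symmetric abelian orbifold with shift embedding, $y$ is the finite sum (\ref{y}) over the lowest string levels. Eq.(\ref{Y}) gives the separate wave function thresholds as well. It shows that the $N=1$ sectors renormalize the untwisted matter and the moduli differently, by an amount linear in the $U(1)$ charges.

The correction is sizeable, and it can have either sign. At this order, the ratio $\lambda/g_a$ changes by the fraction $-g^2y/32\pi^2$. For $g^2=1/2$ this is $-16\%$ in the $\Z_7$ orbifold and $+11\%$ in the $\Z_2\times\Z_2$ orbifold. No choice of the moduli can remove it.

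I have not treated twisted matter fields. Their torus correlators contain world-sheet instanton sums, and the argument leading to Eq.(\ref{split}) does not apply to them.

\sect{References}
\begin{enumerate}\small
\item T.R. Taylor, {\it Low-Energy Effective Action of Superstring Theory}, hep-th/9211110.
\item I. Antoniadis, E. Gava, K.S. Narain and T.R. Taylor, Nucl.\ Phys.\ B407 (1993) 706, hep-th/9212045.
\item V.S. Kaplunovsky, Nucl.\ Phys.\ B307 (1988) 145; erratum B382 (1992) 436; hep-th/9205070.
\item L.J. Dixon, V.S. Kaplunovsky and J. Louis, Nucl.\ Phys.\ B355 (1991) 649.
\item P. Mayr and S. Stieberger, hep-th/9303017; M.A. Klaput and C. Paleani, arXiv:1001.1480; C. Angelantonj, I. Florakis and B. Pioline, arXiv:1304.4271.
\item J.A. Harvey and G. Moore, Nucl.\ Phys.\ B463 (1996) 315; E. Kiritsis, C. Kounnas, P.M. Petropoulos and J. Rizos, hep-th/9608034; H.P. Nilles and S. Stieberger, hep-th/9702110.
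\item M. Chemtob, hep-th/9506178 and hep-th/9703206.
\item P. Bain and M. Berg, hep-th/0003185; D. L\"ust and S. Stieberger, hep-th/0302221.
\item D.N. Demirta\c{s}, C.A. Keller and M. Kim, arXiv:2608.20459.
\item W. Lerche, B.E.W. Nilsson, A.N. Schellekens and N.P. Warner, Nucl.\ Phys.\ B299 (1988) 91.
\item S.S. Kudla, M. Rapoport and T. Yang, Int.\ Math.\ Res.\ Notices (1999) 347; Y. Li, arXiv:1701.08940.
\item J. Schofer, J.\ Reine Angew.\ Math.\ 629 (2009) 1; J.H. Bruinier and T. Yang, Invent.\ Math.\ 177 (2009) 631.
\item I. Antoniadis, E. Gava and K.S. Narain, Nucl.\ Phys.\ B383 (1992) 93.
\item J.J. Atick, L.J. Dixon and A. Sen, Nucl.\ Phys.\ B292 (1987) 109; M. Dine, I. Ichinose and N. Seiberg, Nucl.\ Phys.\ B293 (1987) 253.
\item J.-P. Derendinger, S. Ferrara, C. Kounnas and F. Zwirner, Nucl.\ Phys.\ B372 (1992) 145; V. Kaplunovsky and J. Louis, hep-th/9502077.
\end{enumerate}

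\end{document}
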